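\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\per}{per}
\newcommand{\one}{\mathbf{1}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\qquad $\Box$ \bigskip}

\begin{document}

\title{Sharp exponents for power series with positive coefficients arising from matrices and polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laffey, Loewy and \v Smigoc showed that, for a positive matrix $A$, the series $1-\det(I-tA)^{1/N}$ has positive coefficients when $N$ is large. We prove that every $N$ greater than the largest cross ratio of the entries of $A$ has this property, even when each row has its own variable, and that this bound is best possible. For $n\times n$ matrices with entries in $[1,\kappa]$ and $n\geq5$, the exponent needed in the worst case is $\kappa\min(n,\kappa)$ up to an absolute constant. We also determine all real polynomials $f$ for which some $1-f^{1/N}$ has nonnegative coefficients, and we give a bound of optimal order for $N$ in terms of the roots of $f$.

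\medskip
{\bf Mathematics Subject Classification:} 15B48, 15A15, 15A18, 30B10
\end{abstract}

\section{Introduction}

The signs of the Taylor coefficients of a real power of a function have been studied for about a century. Kaluza \cite{Kal} showed that if $u(0)=1$ and the coefficients of $u$ are positive and log-convex, then $1-1/u$ has nonnegative coefficients. Szeg\H{o}'s theorem \cite{Sze} on negative powers of certain multivariate polynomials was extended to large determinantal families by Scott and Sokal \cite{SS}, and Br\"and\'en \cite{Bra} used their work to decide which $\alpha$-permanents have constant sign on positive semidefinite matrices. Polynomials whose large powers have nonnegative coefficients were characterized by Michelen and Sahasrabudhe \cite{MS}.

This paper concerns small positive powers. Laffey, Loewy and \v Smigoc \cite{LLS} discovered that if $A$ is an entrywise positive matrix and $f(t)=\det(I-tA)$, then $1-f(t)^{1/N}$ has positive coefficients for all large $N$. We ask how large $N$ has to be, and which polynomials behave in this way.

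For a positive matrix $A=(a_{ij})$ our answer involves the largest cross ratio
\begin{equation}\label{theta}
\theta(A)=\max_{h,i,j,l}\frac{a_{ij}a_{hl}}{a_{il}a_{hj}}\geq1,
\end{equation}
whose logarithm is Birkhoff's projective diameter \cite{Bir}. We show that every $N>\theta(A)$ works, whatever the order of $A$, and that no smaller function of $\theta(A)$ can be used. For polynomials we give necessary and sufficient conditions for $N$ to exist. We then find the least $N$ up to a logarithmic factor for each polynomial, and up to a constant factor in the worst case.

\section{Short overview of earlier results}

Throughout the paper $f$ is a nonconstant real polynomial with $f(0)=1$. We write
$$f(t)=\prod_{i=1}^n(1-\lambda_it),\qquad s_k=\sum_{i=1}^n\lambda_i^k,\qquad \rho=\max_i|\lambda_i|,$$
where some of the $\lambda_i$ may be zero. When all $\lambda_i$ are positive, Laffey proved that $1-f^{1/n}$ has nonnegative coefficients; see \cite[Section 3]{LLS}. The exponent $n$ is not enough for general spectra of nonnegative matrices. The main result of \cite{LLS} is the following.

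\begin{theorem}[\cite{LLS}]\label{old}
Suppose that $s_k>0$ for all $k\geq1$ and that $\lambda_1>|\lambda_i|$ for $i\geq2$. Then $1-f^{1/N}$ has positive coefficients for all sufficiently large $N$.
\end{theorem}

Its proof passes through the nonnegative inverse eigenvalue problem. Laffey's constructive version \cite{Laf} of the theorem of Boyle and Handelman \cite{BH} writes $f(t)=\det(I-tX_N)$ for a nonnegative Hessenberg matrix $X_N$ of order $N$ with a special pattern. For this pattern it is shown in \cite{LLS} that $1-\det(I-tX_N)^{1/N}$ has nonnegative coefficients. The bound for $N$ supplied by \cite{Laf} is large: if $\lambda_1=1$ and $\delta=1-\max_{i\geq2}|\lambda_i|$, it exceeds $(n/\delta)^n$.

It is also shown in \cite{LLS} that positivity of all the coefficients forces $s_k>0$, and that no $N$ gives nonnegative coefficients for $(1-t^2)(1-t^3)$. That paper ends by asking for a proof of Theorem \ref{old} without matrix theory. Our treatment of polynomials provides one.

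We shall use the following extension of MacMahon's master theorem. For a $k\times k$ matrix $A$ put
$$\per_x A=\sum_{\pi\in S_k}x^{\cyc(\pi)}\prod_{i=1}^ka_{i\pi(i)},$$
where $\cyc(\pi)$ is the number of cycles of $\pi$.

\begin{theorem}[\cite{FZ,VJ}]\label{master}
Let $A$ be an $n\times n$ matrix, $Z=\diag(z_1,\ldots,z_n)$ and $x\in\mathbb R$. Then
$$\det(I-ZA)^{-x}=1+\sum_{\mathbf m\neq0}\per_x(A[\mathbf m])\prod_{i=1}^n\frac{z_i^{m_i}}{m_i!},$$
where $\mathbf m$ runs over vectors of nonnegative integers and $A[\mathbf m]$ is formed by taking the $i$-th row and the $i$-th column of $A$ with multiplicity $m_i$.
\end{theorem}

\section{Admissible exponents}\label{results}

For formal power series, $F\preceq G$ means that $G-F$ has nonnegative coefficients. Statements about positive coefficients exclude the constant term. We write $H_k=1+\frac12+\cdots+\frac1k$, and $c$ denotes a positive absolute constant that may change from one occurrence to the next. Recall that for $0<\alpha<1$
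\begin{equation}\label{binom}
1-(1-z)^\alpha=\sum_{r\geq1}\zeta_rz^r,\qquad \zeta_1=\alpha,\qquad \zeta_{r+1}=\frac{r-\alpha}{r+1}\,\zeta_r>0.
\end{equation}

\begin{definition}
A real number $N>0$ is \emph{admissible} for $f$ if $1-f^{1/N}\succeq0$. The infimum of the admissible numbers is denoted by $\nu(f)$, with $\nu(f)=\infty$ if there are none. For $f(t)=\det(I-tA)$ we also write $\nu(A)$.
\end{definition}

\begin{lemma}\label{basic}
Let $N$ be admissible for $f$.
\begin{enumerate}
\item All $s_k$ are nonnegative.
\item Every $N'>N$ is admissible, and the coefficient of $t^k$ in $1-f^{1/N'}$ is positive exactly when $s_k>0$.
\item For every $k\geq2$,
\begin{equation}\label{lower}
\sum_{j=1}^{k-1}\frac{s_js_{k-j}}{j}\leq NH_{k-1}s_k.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=1-f^{1/N}\succeq0$ and
$$\Lambda=\frac1N\sum_{k\geq1}\frac{s_k}{k}t^k=-\log(1-g)=\sum_{r\geq1}\frac{g^r}{r}.$$
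This gives the first statement. By (\ref{binom}) with $\alpha=N/N'$ we have $1-f^{1/N'}=\sum_r\zeta_rg^r$, which gives the second. Finally, $\Lambda^2=2\sum_{r\geq2}H_{r-1}g^r/r$, and only the terms with $r\leq k$ contribute to $t^k$. So the coefficient of $t^k$ in $\Lambda^2$ is at most $2H_{k-1}s_k/(Nk)$. This coefficient equals
$$\frac1{N^2}\sum_{j=1}^{k-1}\frac{s_js_{k-j}}{j(k-j)}=\frac{2}{N^2k}\sum_{j=1}^{k-1}\frac{s_js_{k-j}}{j},$$
and (\ref{lower}) follows.
\end{proof}

Our main result on positive matrices is proved in Sections \ref{special} and \ref{sign}.

\begin{theorem}\label{cross}
Let $A$ be a positive $n\times n$ matrix and let $Z=\diag(z_1,\ldots,z_n)$. The power series
$$1-\det(I-ZA)^{1/N}$$
in $z_1,\ldots,z_n$ has nonnegative coefficients for $N\geq\theta(A)$ and positive coefficients for $N>\theta(A)$. In particular, $\nu(A)\leq\theta(A)$.
\end{theorem}

\begin{example}\label{sharp}
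Let $J$ be the $n\times n$ matrix of ones and let $A=J+(\kappa-1)I$, where $\kappa\geq1$ and $n\geq2$. Then $\theta(A)=\kappa^2$, and (\ref{lower}) with $k=2$ gives
$$\nu(A)\geq\frac{s_1^2}{s_2}=\frac{n\kappa^2}{n-1+\kappa^2}.$$
This tends to $\theta(A)$ as $n\to\infty$. So Theorem \ref{cross} is sharp for every value of $\theta(A)$, already in one variable.
\end{example}

Let $\nu_n(\kappa)$ be the supremum of $\nu(A)$ over the $n\times n$ matrices with entries in $[1,\kappa]$. Such matrices have $\theta(A)\leq\kappa^2$, so the theorem and the example give the following.

\begin{corollary}\label{kappa}
For every $\kappa\geq1$ we have $\sup_n\nu_n(\kappa)=\kappa^2$.
\end{corollary}

If $n$ is smaller than $\kappa$, a better bound holds. It is proved in Section \ref{traces}, and matching examples are given in Section \ref{extremal}.

\begin{theorem}\label{order}
For all $n\geq5$ and $\kappa\geq1$,
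$$c\,\kappa\min(n,\kappa)\leq\nu_n(\kappa)\leq\kappa\min(n,\kappa).$$
\end{theorem}

We turn to general polynomials, and consider three conditions.
\begin{enumerate}
\item[(C1)] $s_k\geq0$ for all $k\geq1$.
\item[(C2)] If $s_j>0$ and $s_k>0$, then $s_{j+k}>0$.
\item[(C3)] Every $\lambda_i$ of modulus $\rho$ is equal to $\rho$.
\end{enumerate}
Unlike the hypotheses of Theorem \ref{old}, they allow vanishing power sums and a repeated dominant root. The next theorem is proved in Section \ref{newton}.

\begin{theorem}\label{finite}
Let $f$ satisfy (C1), (C2) and (C3). Choose $\delta\in(0,1]$ so that $|\lambda_i|\leq(1-\delta)\rho$ whenever $\lambda_i\neq\rho$, and put
$$K=2\left\lceil\frac{10n}{\delta}\right\rceil^4,\qquad
\beta=\max_{k\leq K,\ s_k>0}\ \frac1{s_k}\sum_{j=1}^{k-1}\frac{s_js_{k-j}}{j}.$$
Then
$$\frac{\beta}{H_{K-1}}\leq\nu(f)\leq\beta.$$
\end{theorem}

From this we deduce a complete characterization.

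\begin{theorem}\label{char}
Write $f(t)=\tilde f(t^d)$, where $\tilde f$ is a polynomial and $d$ is as large as possible. Then $1-f^{1/N}$ has nonnegative coefficients for some $N>0$, or equivalently for all large $N$, if and only if $\tilde f$ satisfies (C1), (C2) and (C3).
\end{theorem}

\begin{proof}
The same numbers are admissible for $f$ and $\tilde f$, so we may assume $d=1$. The conditions are sufficient by Theorem \ref{finite}.

Conversely, let $g=1-f^{1/N}=\sum\gamma_kt^k\succeq0$. Lemma \ref{basic} gives (C1), and (C2) follows from (\ref{lower}). Rescale $t$ so that $\rho=1$. Then $g$ is analytic in the open unit disc. For $0\leq t<1$ we have $f(t)>0$ and hence $g(t)<1$. Therefore $\sum\gamma_k\leq1$, the series converges on the closed disc, and $|1-g|^N=|f|$ there by continuity. If $f(\xi)=0$ and $|\xi|=1$, then $g(\xi)=1$. This forces $\xi^k=1$ whenever $\gamma_k>0$. Hence $g(\xi t)=g(t)$ and $f(\xi t)=f(t)$. As $d=1$, we get $\xi=1$, which is (C3).
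\end{proof}

If $s_1\neq0$, then $d=1$. Using Lemma \ref{basic} we obtain the exact form of Theorem \ref{old}.

\begin{corollary}
The series $1-f^{1/N}$ has positive coefficients for all large $N$ if and only if all $s_k$ are positive and (C3) holds.
\end{corollary}

\begin{corollary}
Let $A\neq0$ be an irreducible nonnegative matrix. Then $\nu(A)$ is finite if and only if the set of lengths of closed walks in the digraph of $A$ is closed under addition.
\end{corollary}

\begin{proof}
The stated condition is (C2), so it is necessary. If $A$ has period $d$, then $\det(I-tA)=\det(I-t^dC)$ for a primitive matrix $C$, and $\trace A^{dk}=d\trace C^k$. The polynomial $\det(I-tC)$ satisfies (C1) and (C3) and inherits (C2), so Theorem \ref{finite} applies to it.
\end{proof}

\begin{example}
Add the arcs $2\to1$ and $5\to3$ to the cycle $1\to2\to\cdots\to6\to1$. The adjacency matrix $A$ is primitive, with $s_2=2$, $s_3=3$ and $s_5=0$. Hence $\nu(A)=\infty$, although the Perron root is simple and strictly dominant.
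\end{example}

Finally, we make Theorem \ref{old} quantitative. The dependence on each of the three parameters is optimal.

\begin{theorem}\label{spectral}
Let $0<\delta,\varepsilon\leq1$. Suppose that $\lambda_1>0$, that $|\lambda_i|\leq(1-\delta)\lambda_1$ for $i\geq2$, and that $s_k\geq\varepsilon\lambda_1^k$ for all $k\geq1$. Then
$$\nu(f)\leq\frac n\varepsilon\Big((n+4)\log\frac1\delta+4\log n+12\Big).$$
For all $n\geq15$, $\delta\leq1/10$ and $\varepsilon\leq10^{-6}$, some such $f$ has
$$\nu(f)\geq c\,\frac{n^2}{\varepsilon}\log\frac1\delta.$$
\end{theorem}

\begin{proof}
We may take $\lambda_1=1$. Then $s_j\leq n$ and $s_j\leq1+n(1-\delta)^j$, so in Theorem \ref{finite}
$$\beta\leq\frac n\varepsilon\sum_{j<K}\frac{s_j}{j}\leq\frac n\varepsilon\Big(1+\log K+n\log\frac1\delta\Big).$$
The upper bound follows from $K\leq2(11n/\delta)^4$. The lower bound is Proposition \ref{lowspec} below.
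\end{proof}

\section{Matrices of small order}\label{special}

In this section and the next we fix $0<\alpha<1$ and put
$$P(A)=-\frac1\alpha\per_{-\alpha}A=\sum_{\pi}(-\alpha)^{\cyc(\pi)-1}\prod_ia_{i\pi(i)}.$$
The function $P$ is linear in each row and in each column, and is invariant under permutation similarity. We write $A(j)$ for $A$ with its $j$-th row and column deleted.

\begin{definition}
A positive square matrix $A$ is \emph{balanced} if $\theta(A)\leq1/\alpha$.
\end{definition}

Multiplying rows or columns by positive numbers preserves this property. So does forming a new square matrix from any selection of the rows and any selection of the columns, in any order and with repetitions allowed.

Our aim is to show that $P$ is nonnegative on balanced matrices. In order one this is trivial. In order two
\begin{equation}\label{two}
P(A)=a_{12}a_{21}-\alpha a_{11}a_{22}\geq0,
\end{equation}
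with strict inequality if $\theta(A)<1/\alpha$. In order three we need a stronger inequality to start the induction.

\begin{lemma}\label{three}
If $A$ is a balanced $3\times3$ matrix, then $P(A)>0$ and
$$P(A)\geq\alpha(1-\alpha)a_{jj}P(A(j)),\qquad j=1,2,3.$$
\end{lemma}

\begin{proof}
Put $C_1=a_{12}a_{23}a_{31}$, $C_2=a_{13}a_{32}a_{21}$ and $U=\alpha^2a_{11}a_{22}a_{33}$. For $\{h,i,j\}=\{1,2,3\}$ put $T_j=\alpha a_{jj}a_{hi}a_{ih}$. Then
$$P(A)=C_1+C_2-(T_1+T_2+T_3-U),\qquad T_1T_2T_3=\alpha UC_1C_2.$$
Since $A$ is balanced, $U\leq T_j\leq\min(C_1,C_2)$ for each $j$. Scale $A$ so that $C_1C_2=1$. Then $C_1+C_2\geq2$ and $T_j\leq1$.

If $T_1\geq\alpha$, we use $(T_2-U)(T_3-U)\geq0$ to get
$$T_1+T_2+T_3-U\leq T_1+\frac{T_2T_3}{U}=T_1+\frac\alpha{T_1}\leq1+\alpha.$$
If $T_1<\alpha$, we use $(1-T_2)(1-T_3)\geq0$ and $U\leq T_1$ to get
$$T_1+T_2+T_3-U\leq1+T_1+U\Big(\frac{\alpha}{T_1}-1\Big)\leq1+\alpha.$$
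In both cases $P(A)\geq1-\alpha$. It remains to note that $\alpha a_{jj}P(A(j))=T_j-U\leq1$.
\end{proof}

\section{Sign of a permanent}\label{sign}

For a matrix $B=(b_{ij})$ let $P_{ij}(B)=\partial P(B)/\partial b_{ij}$. This does not depend on the $j$-th column of $B$, and $P(B)=\sum_ib_{ij}P_{ij}(B)$ for each $j$.

\begin{lemma}\label{cofactor}
Let $B$ be balanced of order $k\geq2$. Then $P_{jj}(B)=-\alpha P(B(j))$. For $i\neq j$ we have $P_{ij}(B)=P(B')$ for a balanced matrix $B'$ of order $k-1$.
\end{lemma}

\begin{proof}
Removing a fixed point lowers the number of cycles by one, which gives the first formula. Let $i\neq j$. Deleting $i$ from its cycle, so that $h\to i\to j$ becomes $h\to j$, is a bijection from the permutations with $\pi(i)=j$ to the permutations of the remaining $k-1$ points. It preserves the number of cycles. Hence $P_{ij}(B)=P(B')$, where $B'$ is obtained by overwriting column $j$ with column $i$ and then deleting row and column $i$.
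\end{proof}

Thus, in an induction on the order, only one term of each column expansion can be negative. The following inequality controls that term.

\begin{proposition}\label{key}
If $A$ is balanced of order $k\geq3$, then $P(A)>0$ and
\begin{equation}\label{ind}
(k-2)P(A)\geq\alpha(1-\alpha)a_{jj}P(A(j)),\qquad j=1,\ldots,k.
\end{equation}
\end{proposition}

\begin{proof}
The case $k=3$ is Lemma \ref{three}. Assume the statement for the orders $3,\ldots,k$, and let $A$ be balanced of order $k+1$. By symmetry it is enough to treat the last index. Scaling a row or a column multiplies both sides of (\ref{ind}) by the same factor, so we may assume that the last row and the last column of $A$ consist of ones.

Let $B=A(k+1)$, and let $B_j$ be $B$ with its $j$-th column replaced by ones. All these matrices are balanced. A permutation of $k+1$ points arises from a unique permutation of the first $k$ points, either by adding a fixed point or by inserting $k+1$ between some $i$ and its image $j$. Therefore
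\begin{equation}\label{insert}
P(A)=-\alpha P(B)+\sum_{i,j=1}^kP_{ij}(B)=-\alpha P(B)+\sum_{j=1}^kP(B_j).
\end{equation}

Fix $j$ and put $M=\max_ib_{ij}$. The cross ratios formed from columns $j$ and $k+1$ of $A$ show that
$$M\leq1/\alpha,\qquad b_{jj}\geq\alpha M.$$
For $i\neq j$ we have $P_{ij}(B)\geq0$, by Lemma \ref{cofactor} together with (\ref{two}) or the induction hypothesis. Also $P(B(j))\geq0$. Hence
\begin{align*}
P(B_j)-\frac{P(B)}{M}&=\sum_{i=1}^k\Big(1-\frac{b_{ij}}{M}\Big)P_{ij}(B)\\
&\geq-\alpha(1-\alpha)P(B(j))\\
&\geq-(k-2)P(B_j).
\end{align*}
The last line is (\ref{ind}) for $B_j$, whose $(j,j)$ entry is $1$ and which satisfies $B_j(j)=B(j)$. Since $P(B)>0$, it follows that $(k-1)P(B_j)\geq\alpha P(B)$. Now (\ref{insert}) gives
$$(k-1)P(A)\geq-(k-1)\alpha P(B)+k\alpha P(B)=\alpha P(B)>0,$$
which implies both assertions for $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cross}]
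Let $N>\theta(A)$ and $\alpha=1/N$. By Theorem \ref{master}, the coefficient of $z_1^{m_1}\cdots z_n^{m_n}$ in $1-\det(I-ZA)^\alpha$ is
$$\frac{\alpha\,P(A[\mathbf m])}{m_1!\cdots m_n!},\qquad \mathbf m\neq0.$$
Since $\theta(A[\mathbf m])\leq\theta(A)<1/\alpha$, it is positive by (\ref{two}) and Proposition \ref{key}. Each coefficient is continuous in $N$, which settles the case $N=\theta(A)$. For the last statement take $Z=tI$.
\end{proof}

\section{Traces and sums of entries}\label{traces}

Let $\one$ be the vector of ones. We need to compare closed walks with open walks in a weighted digraph. We use the entropy method for counting homomorphisms, as in Kopparty and Rossman \cite{KR}.

\begin{lemma}\label{entropy}
Let $B$ be an $n\times n$ matrix with entries in $[0,1]$. For $1\leq j<k$,
$$\trace(B^j)\trace(B^{k-j})\leq n\,\one^TB^{k-1}\one.$$
\end{lemma}

\begin{proof}
It suffices to show that
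\begin{equation}\label{means}
\Big(\frac{\trace B^j}{n}\Big)^{1/j}\leq\Big(\frac{\one^TB^{k-1}\one}{n}\Big)^{1/k},
\end{equation}
and to apply this to $j$ and to $k-j$. We may assume $\trace B^j>0$. Choose indices $(Y_1,\ldots,Y_j)$ at random with probability proportional to $b_{Y_1Y_2}\cdots b_{Y_jY_{j+1}}$, where $Y_{j+1}=Y_1$. This distribution is invariant under cyclic shifts. Writing $\mathsf H$ for entropy, put
$$h_0=\mathsf H(Y_1)\leq\log n,\qquad h_1=\mathsf H(Y_2\mid Y_1)\geq0,\qquad w=\mathbb E\log b_{Y_1Y_2}\leq0.$$
By the chain rule, and because conditioning does not increase entropy,
$$\log\trace B^j=\mathsf H(Y_1,\ldots,Y_j)+jw\leq h_0+(j-1)h_1+jw.$$
As $Y_1$ and $Y_2$ have the same distribution, there is a stationary Markov chain whose consecutive pairs are distributed as $(Y_1,Y_2)$. Its first $k$ states have joint entropy $h_0+(k-1)h_1$. Jensen's inequality, applied to the weight of its trajectory divided by the probability of that trajectory, gives
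$$\log\one^TB^{k-1}\one\geq h_0+(k-1)(h_1+w)\geq h_0+(k-1)h_1+kw.$$
Put $v=\log n-h_0+h_1\geq0$. The logarithm of the left side of (\ref{means}) is at most $h_1+w-v/j$, and that of the right side is at least $h_1+w-v/k$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{order}]
Let $A$ have order $n\geq5$ and entries in $[1,\kappa]$. By Corollary \ref{kappa} we only have to show that $n\kappa$ is admissible. Put $\alpha=1/(n\kappa)$ and $B=A-J$, and define
$$F=\sum_{k\geq1}\one^TB^{k-1}\one\,t^k,\qquad L=\alpha\sum_{k\geq1}\frac{\trace B^k}{k}\,t^k,\qquad G=1-(1-F)^\alpha.$$
All three series have nonnegative coefficients. Since $J=\one\one^T$, we have $\det(I-tA)=(1-F)\det(I-tB)$, and so
\begin{equation}\label{split}
1-\det(I-tA)^\alpha=1-e^{-L}+Ge^{-L}\succeq G-G\sinh L-(\cosh L-1).
\end{equation}

{\bf Step 1:} We show that $LG\preceq\frac25G$.

The entries of $B$ lie in $[0,\kappa-1]$, so $\trace B^k\leq(\kappa-1)\one^TB^{k-1}\one$ and $L\preceq\alpha(\kappa-1)F$. In (\ref{binom}) we have $\zeta_r\leq\frac2{1-\alpha}\zeta_{r+1}$, so $FG=\sum_r\zeta_rF^{r+1}\preceq\frac{2}{1-\alpha}G$. Hence
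$$LG\preceq\frac{2(\kappa-1)}{n\kappa-1}\,G\preceq\frac2n\,G\preceq\frac25\,G.$$

{\bf Step 2:} We show that $L^2\preceq G$.

Lemma \ref{entropy} for $B/\kappa$ gives $\trace(B^j)\trace(B^{k-j})\leq n\kappa\,\one^TB^{k-1}\one$. Since $\sum_{j=1}^{k-1}\frac{1}{j(k-j)}\leq1$, we get $L^2\preceq\alpha^2n\kappa F=\alpha F\preceq G$.

{\bf Step 3:} We combine the two estimates.

With $x=2/5$ they give $L^rG\preceq x^rG$ and $L^{r+2}\preceq x^rG$ for all $r\geq0$. So the right side of (\ref{split}) dominates
$$\Big(1-\sinh x-\frac{\cosh x-1}{x^2}\Big)G.$$
The factor is positive, because $\sinh x<0.42$ and $(\cosh x-1)/x^2<0.51$.
\end{proof}

\section{The Newton identities}\label{newton}

Write $f^{1/N}=1-\sum_{k\geq1}\gamma_kt^k$. Logarithmic differentiation gives the Newton identities, which also appear in \cite[Section 7]{LLS}:
\begin{equation}\label{rec}
Nk\gamma_k=s_k-\sum_{j=1}^{k-1}\gamma_js_{k-j}.
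\end{equation}
In particular, under (C1),
\begin{equation}\label{apriori}
\gamma_1,\ldots,\gamma_{k-1}\geq0\quad\text{implies}\quad\gamma_j\leq\frac{s_j}{Nj}\ \text{ for all } j\leq k.
\end{equation}
This estimate handles an initial range of coefficients. Beyond that range we show that $\gamma_k$ has the sign of $1-\sum_{j<k}\gamma_j$, and that this quantity cannot decay faster than $1/k$.

\medskip
\begin{proof}[Proof of Theorem \ref{finite}]
The lower bound follows from (\ref{lower}). For the upper bound we prove that $N=\beta$ is admissible. Rescaling $t$ changes neither $\nu(f)$ nor $\beta$, so let $\rho=1$. Let $m\geq1$ be the number of $\lambda_i$ equal to $1$, and put
$$r=1-\delta,\qquad q=\lceil10n/\delta\rceil,\qquad u_j=s_j-m,\qquad S(k)=\sum_{j<k}\frac{s_j}{j}.$$
Then $K=2q^4$, $0\leq s_j\leq n$ and $|u_j|\leq nr^j$. For $j\geq q$ we have $|u_j|\leq ne^{-10n}\leq\eta$, where $\eta=10^{-4}/n$.

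{\bf Step 1:} We show that
\begin{equation}\label{beta}
\beta\geq6m\qquad\text{and}\qquad\beta\geq\Big(1+\frac1{4n}\Big)S(q^3).
\end{equation}

Take $k=K$ in the definition of $\beta$ and keep the terms with $j<q^4$. This gives
$$\beta\geq\frac{m-\eta}{m+\eta}\,S(q^4)\geq(1-2\eta)S(q^4).$$
The terms with $q\leq j<q^4$ give $S(q^4)\geq3(m-\eta)\log q$. As $q\geq10$, the first inequality follows. Moreover,
$$S(q^3)\leq n(1+3\log q)\leq\tfrac72\,n\log q,\qquad S(q^4)-S(q^3)\geq(1-\eta)\log q.$$
Therefore $\beta\geq(1-2\eta)\big(1+\frac{2(1-\eta)}{7n}\big)S(q^3)$, which implies the second inequality.

{\bf Step 2:} We show that $\gamma_k\geq0$ for $k\leq K$.

Assume this for all smaller indices. By (\ref{rec}) and (\ref{apriori}),
$$\beta k\gamma_k\geq s_k-\frac1\beta\sum_{j=1}^{k-1}\frac{s_js_{k-j}}{j}.$$
If $s_k>0$, the right side is nonnegative by the definition of $\beta$. If $s_k=0$, every term of the sum vanishes by (C2).

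{\bf Step 3:} We treat the remaining coefficients.

Put $\tau_k=1-\sum_{j<k}\gamma_j$. We prove by induction on $k\geq q^3$ that
\begin{equation}\label{tail}
\gamma_1,\ldots,\gamma_{k-1}\geq0\qquad\text{and}\qquad k\tau_k\geq q^2.
\end{equation}
For $k=q^3$ this follows from Step 2, (\ref{apriori}) and (\ref{beta}), since
$$\tau_{q^3}\geq1-\frac{S(q^3)}{\beta}\geq\frac1{4n+1}\geq\frac1q.$$
Assume (\ref{tail}) for some $k$. We rewrite (\ref{rec}) as
$$\beta k\gamma_k=m\tau_k+E_k,\qquad E_k=u_k-\sum_{i=1}^{k-1}\gamma_{k-i}u_i.$$
For $1\leq i<k$, (\ref{apriori}) gives $0\leq\gamma_{k-i}\leq n/(k-i)\leq n(i+1)/k$. Hence
$$|E_k|\leq\frac{n^2}{k}\sum_{i=1}^k(i+1)r^i\leq\frac{n^2}{k\delta^2}<\frac{q^2}{k}\leq\tau_k.$$
Using $\beta\geq6m$, we conclude that
$$0<\gamma_k\leq\frac{(m+1)\tau_k}{\beta k}\leq\frac{\tau_k}{k+1}.$$
So $(k+1)\tau_{k+1}=(k+1)(\tau_k-\gamma_k)\geq k\tau_k\geq q^2$, and (\ref{tail}) holds for $k+1$.
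\end{proof}

\section{Extremal examples}\label{extremal}

Both constructions perturb many copies of the example $(1-t^2)(1-t^3)$ from \cite{LLS}. The first completes the proof of Theorem \ref{order}.

\begin{proposition}
For $n\geq5$ and $\kappa\geq1$ we have $\nu_n(\kappa)\geq c\,\kappa\min(n,\kappa)$.
\end{proposition}

\begin{proof}
Since $\nu(J)=1$, we may assume $\kappa\geq2$. Put
$$p=\min(\lfloor n/5\rfloor,\lfloor\kappa\rfloor),\qquad \ell=\lfloor n/(5p)\rfloor,\qquad R=(\kappa-1)\ell.$$
Then $p\geq\min(n,\kappa)/10$ and $R\geq\kappa n/(20p)\geq n/20$. Take the matrix of a permutation with $p$ cycles of length two and $p$ cycles of length three. Replace each entry by a constant $\ell\times\ell$ block, multiply by $\kappa-1$, and add zero rows and columns to obtain an $n\times n$ matrix $B$. The entries of $A=B+J$ lie in $[1,\kappa]$, and its power sums satisfy
$$s_2\geq\trace B^2=2pR^2,\qquad s_3\geq\trace B^3=3pR^3.$$
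We have $\trace B^5=0$ and $\one^TB^i\one\leq nR^i$. Hence a product of $h\geq1$ factors $J$ and $5-h$ factors $B$, in any order, has trace at most $n^hR^{5-h}$. It follows that
$$s_5\leq(R+n)^5-R^5\leq5n(21R)^4.$$
Now (\ref{lower}) with $k=5$ gives $\nu(A)\geq\frac25s_2s_3/s_5\geq c\,p^2R/n$, and $p^2R/n\geq p\kappa/20$.
\end{proof}

\begin{proposition}\label{lowspec}
For $n\geq15$, $0<\delta\leq1/10$ and $0<\varepsilon\leq10^{-6}$, some $f$ satisfying the hypotheses of Theorem \ref{spectral} has $\nu(f)\geq c\,n^2\varepsilon^{-1}\log(1/\delta)$.
\end{proposition}

\begin{proof}
Put $p=\lfloor n/5\rfloor-2$, so that $p\geq n/20$. Let $k$ be the largest integer with $k\equiv5\pmod 6$ and $k\leq1/(2\delta)$, and put $H=H_{k-1}$. Since $1/\delta<2k+12\leq k^2$, we have $H\geq\frac12\log(1/\delta)$. Define $x,y>0$ by
$$x^k=\frac{1-\sqrt\varepsilon}{2},\qquad y^k=\varepsilon.$$
Then $x^k\geq1/4$ and $x,y\leq2^{-1/k}\leq1-\frac1{2k}\leq1-\delta$.

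Let $\omega=e^{2\pi i/3}$. Our list consists of $1$ and $y$, four copies of $(-x,x^2)$, $p$ copies of $(x,-x,x,\omega x,\omega^2x)$, and $n-10-5p$ zeros. Its power sums are
$$s_j=\big(1+2(-x)^j\big)^2+y^j+px^j\big(2\chi_2(j)+3\chi_3(j)\big),$$
where $\chi_a(j)$ is $1$ if $a$ divides $j$ and $0$ otherwise. The first term is at least $\varepsilon$ for $j\geq k$, and the second is at least $\varepsilon$ for $j\leq k$. So the hypotheses hold. Also $s_k=2\varepsilon$.

Let $\mathcal J$ be the set of positive $j<k$ with $j\equiv2\pmod6$. For $j\in\mathcal J$ we have $s_j\geq p/2$ and $s_{k-j}\geq3p/4$. Grouping the terms of $H$ in blocks of six shows that $\sum_{j\in\mathcal J}1/j\geq H/12$.

Take any $N>\max(\nu(f),4n^2H/p)$. It is admissible, so (\ref{rec}) and (\ref{apriori}) give
$$Nj\gamma_j\geq s_j-\frac{n^2H}{N}\geq\frac p4,\qquad j\in\mathcal J.$$
Since $\gamma_k\geq0$, another use of (\ref{rec}) gives
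$$2\varepsilon=s_k\geq\sum_{j\in\mathcal J}\gamma_js_{k-j}\geq\frac{p^2H}{64N}.$$
Thus $\max(\nu(f),4n^2H/p)\geq p^2H/(128\varepsilon)$. As $4n^2/p\leq1600p<p^2/(128\varepsilon)$, we conclude that $\nu(f)\geq p^2H/(128\varepsilon)$.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{char} settles which polynomials have an admissible exponent, and Theorem \ref{cross} gives the exact worst case for positive matrices with a given largest cross ratio. In Theorems \ref{order} and \ref{spectral} we have found the order of the worst case, but not the best constants.

For an individual polynomial, the two bounds in Theorem \ref{finite} differ by a factor $O(\log(2n/\delta))$. Neither can be improved by more than a constant in general. The lower bound is an equality for $f(t)=1-t$, and the polynomials of Proposition \ref{lowspec} satisfy $\nu(f)\geq c\beta$. We do not know a comparably simple expression in the power sums that gives $\nu(f)$ up to a constant factor for every $f$.

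\end{document}
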